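\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\load}{\operatorname{load}}

\begin{document}

\title{Approximate Gaussian Elimination in Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that randomized Gaussian elimination on a graph Laplacian gives a
spectral approximation for every pivot order, including adaptive orders such as
minimum degree, once each edge is split into $O(\log n\log\log n)$ copies.
The analysis of [Kyng--Sachdeva FOCS'16] requires random pivots and
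$O(\log^2 n)$ copies. We use their update with one change: each multi-edge at
the pivot draws exactly one partner. Without this change the statement is false,
and with it $\Omega(\log n)$ copies are still needed. Our main tool is a
decomposition of the inverse Laplacian by resistance scale, obtained by following
the inverse of a randomly sampled matrix in expectation, a step reminiscent of
[Cohen--Kyng--Pachocki--Peng--Rao '14].
\end{abstract}

\section{Introduction}
\label{sec:intro}

Eliminating a vertex from a graph Laplacian replaces its star by a clique, and
these cliques quickly make the matrix dense. Kyng and Sachdeva~\cite{KS16}
showed that each clique can be replaced by a few randomly sampled edges.
The result is a sparse approximate Cholesky factorization, and a nearly-linear
time Laplacian solver that needs none of the trees, expanders and sparsifiers of
earlier solvers~\cite{ST04,KLPSS16}. The method has since been used to
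approximate Schur complements~\cite{DKPRS17}, and it is the basis of several
practical solvers~\cite{CLB21,GKS23,CMG26}.

The proof in~\cite{KS16} makes two demands. The pivots must be random, so that
no part of the graph is resampled too often. Each edge must also be split into
$\Theta(\log^2 n)$ parallel copies, which leads to a running time of
$O(m\log^3 n)$. The parallel versions of the method likewise prescribe the order,
by eliminating large randomly chosen batches of vertices~\cite{SZ23,BK24}.

Implementations meet neither demand. They choose pivots by minimum degree or
nested dissection, and they use very few copies~\cite{CLB21,GKS23}.
Recent work improves the sampling of a single clique~\cite{CMG26}, but to our
knowledge two questions about the whole factorization have remained open.
Is approximate elimination correct when the pivot order is not random?
And how many copies of each edge does it need?

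We answer the first question, and answer the second up to a factor of
$\log\log n$. The routine \textsc{Eliminate} below is given in
Figure~\ref{fig:elim}. A \emph{pivot rule} may use the whole history of the run,
but not samples that have yet to be drawn.

\begin{theorem}
\label{thm:main}
There is a constant $C$ such that the following holds. Let $L$ be the Laplacian
of a connected graph $G$ with $n\ge16$ vertices, $m$ edges and arbitrary positive
weights. Let $\epsilon,\delta\in(0,1)$, and let
\[
\rho\ \ge\ C\epsilon^{-2}\log(n/\delta)\log\log n
\]
be an integer. For every pivot rule, with probability at least $1-\delta$, the
factorization $Z=\textsc{Eliminate}(G,\rho)$ satisfies
\[
(1-\epsilon)L\preceq Z\preceq(1+\epsilon)L .
\]
If each pivot is a vertex with the fewest incident multi-edges, then the running
time and the number of nonzeros in the factor are $O(\rho m\log n)$.
\end{theorem}

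For constant $\epsilon$ and $\delta=n^{-O(1)}$, minimum degree elimination
therefore takes $O(m\log^2n\log\log n)$ time.

Our routine differs from that of~\cite{KS16} in one respect. Both create edges
from pairs of multi-edges at the pivot, and both draw one member of the pair by
weight. In~\cite{KS16} the other member is drawn uniformly, with replacement.
We let each multi-edge play this role exactly once, much as the practical
samplers visit each neighbor in turn~\cite{CLB21,GKS23}. The expectation and
the cost are unchanged. In Appendix~\ref{sec:lower} we show that the original
sampler needs $\rho=\Omega(\sqrt n)$ under a fixed bad order. We also show that
ours needs $\rho=\Omega(\log n)$, under both minimum degree and random pivots.

Part of our analysis resembles the work of Cohen, Kyng, Pachocki, Peng and
Rao~\cite{CKPPR14} on preconditioning in expectation. They add random rank-one
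terms to a fixed matrix, too few to give a spectral approximation. They then
follow the inverse in expectation, one Sherman--Morrison update at a time, and
they bound a second moment by telescoping the decrease of a first moment.
In Section~\ref{sec:inverse} we
apply such updates to a Laplacian in which random vertices are grounded, and obtain a
decomposition of $L^\dagger$ in which every pair of vertices is concentrated near
the scale of its own resistance. In Section~\ref{sec:apply} we bound the
variance of the elimination at each scale by telescoping, and use the
decomposition to combine the scales.

Two other lines of work are close to ours. Schild, Rao and
Srivastava~\cite{SRS18} expand $L^\dagger$ along an elimination order and sum
hitting probabilities, in order to show that electrical flows are localized.
Section~\ref{sec:inverse} starts from the same expansion. The idea that
noncommutativity can save a logarithm in matrix concentration is developed for
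independent sums in~\cite{Tro18,BBvH23}. Our sums are adaptive, so we argue
directly with the trace exponential, in the manner of~\cite{Tro11}.

We do not know whether the factor $\log\log n$ is necessary.
Theorem~\ref{thm:main} does not cover the tree samplers of~\cite{GKS23,CMG26},
and asymptotically faster Laplacian solvers are known by other
methods~\cite{JS21}. Arithmetic is taken to be exact throughout.

\section{Overview}
\label{sec:overview}

Let $\chi_u$ be the indicator vector of vertex $u$, and let
$b_{uv}=\chi_u-\chi_v$. The Laplacian of a multigraph $S$ is
$L_S=\sum_e w_eb_eb_e^T$, where $b_e=b_{uv}$ for a multi-edge $e$ joining $u$
and $v$. We write $R(u,v)=b_{uv}^TL^\dagger b_{uv}$ for effective resistance,
and $R(e)$ for the resistance between the endpoints of $e$.
Resistances are always measured in the input graph $G$. They satisfy the
triangle inequality~\cite{KR93}, and $w_eR(e)\le1$ for every edge of $G$.

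\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{5.9in}
$Z=\textsc{Eliminate}(G,\rho)$, where $G$ is a weighted graph and $\rho$ is a
positive integer.
\begin{enumerate}
\item Form $S$ by splitting each edge of $G$ into $\rho$ multi-edges of equal
weight.
\item For $i=1,\dots,n-1$:
\begin{enumerate}
\item Let the pivot rule choose a remaining vertex $v$. Let $F_i$ be the set of
multi-edges at $v$, and let $d$ be their total weight. For $e\in F_i$, let $u_e$
be its other endpoint and $b_e=\chi_v-\chi_{u_e}$.
\item Set $c_i=d^{-1/2}\sum_{e\in F_i}w_eb_e$, or $c_i=0$ if $F_i$ is empty.
\item Delete $v$ and $F_i$ from $S$.
\item For each $e\in F_i$, independently draw $f\in F_i$ with probability
$w_f/d$. If $u_e\ne u_f$, add to $S$ a multi-edge between $u_e$ and $u_f$ of
weight
\[
w_{ef}=\frac{1}{1/w_e+1/w_f}.
\]
\end{enumerate}
\item Return $Z=\sum_ic_ic_i^T$, stored as the triangular factor with columns
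$c_i$.
\end{enumerate}
\end{minipage}}
\caption{Approximate Elimination}
\label{fig:elim}
\end{figure}

Let $S_i$ be the multigraph after step $i$, and let
$Z_i=L_{S_i}+\sum_{i'\le i}c_{i'}c_{i'}^T$. Thus $Z_0=L$ and $Z_{n-1}=Z$.
The following properties are as in~\cite{KS16}.

\begin{fact}
\label{fact:basic}
There are never more than $\rho m$ multi-edges, and each satisfies
$w_eR(e)\le1/\rho$. Moreover, $Z_i-Z_{i-1}$ is the Laplacian of the multi-edges
sampled in step $i$, minus its conditional expectation.
\end{fact}

\begin{proof}
A step creates at most as many multi-edges as it deletes. By induction and the
triangle inequality,
$w_{ef}R(u_e,u_f)\le w_{ef}(1/w_e+1/w_f)/\rho=1/\rho$.
For any numbers $a_e$, we have $(w_e+w_f)w_{ef}=w_ew_f$ and hence, by
symmetrizing over $e,f\in F_i$,
\begin{equation}
\label{eq:clique}
\sum_{e,f}\frac{w_f}{d}\,a_ea_fw_{ef}(b_e-b_f)(b_e-b_f)^T
=\frac{\sum_fa_fw_f}{d}\sum_ea_ew_eb_eb_e^T
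-\frac1d\Big(\sum_ea_ew_eb_e\Big)\Big(\sum_ea_ew_eb_e\Big)^T .
\end{equation}
With all $a_e=1$, this says that the sampled Laplacian has expectation
$L_{F_i}-c_ic_i^T$.
\end{proof}

We normalize by $L$, and let normalized matrices act on the space orthogonal to
the all-ones vector. A multi-edge becomes the vector
\[
\beta_e=\sqrt{w_e}\,L^{\dagger/2}b_e,\qquad\norm{\beta_e}^2\le1/\rho ,
\]
and $\sum_{e\in S_0}\beta_e\beta_e^T=I$. The normalized error
$L^{\dagger/2}(Z_i-L)L^{\dagger/2}$ is a martingale with one increment per
sample. In~\cite{KS16}, random pivots bound its variance by $O(\rho^{-1}\log n)$,
and the matrix Freedman inequality costs a second logarithm.

We organize the samples by weight instead of by time. The \emph{scale} of a
multi-edge $e$ is the integer $j(e)=j$ with
\[
2^{j-1}<\frac1{\rho w_e}\le2^j .
\]
Fact~\ref{fact:basic} gives $R(e)\le2^{j(e)}$. We will see that resampling a
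multi-edge creates variance only to the extent that it lowers weights.
As a result, each scale contributes variance $O(1/\rho)$ in total, whatever the
order. To avoid paying for the number of scales, we need different scales to act
on nearly different parts of the space. This is the content of our main lemma,
which is proved in Section~\ref{sec:inverse}. Let $H_n=\sum_{k\le n}1/k$ and
$\Lambda=6H_n$.

\begin{lemma}
\label{lem:scales}
For every connected graph there are positive semidefinite matrices $Q_i$,
$i\in\mathbb{Z}$, finitely many of them nonzero, with $\sum_iQ_i=I$ and the
following property. For all vertices $u,v$ and all integers $h$, the vector
$z=L^{\dagger/2}b_{uv}$ satisfies
\begin{enumerate}
\item $\sum_{i\le h}z^TQ_iz\le\Lambda\,2^h$, and
\item $\sum_{i>h}z^TQ_iz\le\Lambda\,R(u,v)^2\,2^{-h}$.
\end{enumerate}
\end{lemma}

These matrices are used only in the analysis. We group them into windows of
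doubling width. Let $K_0=\lceil2\log_2(2\Lambda)\rceil$ and $K_k=2^kK_0$, and let
$k_*$ be the least $k\ge1$ with $K_k\ge4\log_2(nm)$. Both $K_0$ and $k_*$ are
$O(\log\log n)$. Define
\[
P_{j,k}=\sum_{|i-j|\le K_k}Q_i\quad(0\le k<k_*),\qquad P_{j,k_*}=I,
\qquad y_{e,k}=P_{j(e),k}\,\beta_e .
\]

\begin{corollary}
\label{cor:window}
Every multi-edge $e$ satisfies $\norm{y_{e,k}}^2\le1/\rho$ for $0\le k\le k_*$, and
\[
\norm{y_{e,k}-y_{e,k-1}}^2\le2^{-K_k/4}/\rho\qquad\text{for }1\le k\le k_* .
\]
\end{corollary}

\begin{proof}
The first claim holds since $0\preceq P_{j,k}\preceq I$.
Let $j=j(e)$ and $K=K_{k-1}$. As
$0\preceq P_{j,k}-P_{j,k-1}\preceq I-P_{j,k-1}\preceq I$, the left side of the
second claim is at most $\beta_e^T(I-P_{j,k-1})\beta_e$.
By Lemma~\ref{lem:scales}, this is at most
\[
w_e\Lambda2^{j-K-1}+w_e\Lambda R(e)^22^{-j-K}
\le\frac{2\Lambda\,2^{-K}}{\rho}\le\frac{2^{-K/2}}{\rho}.
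\]
Here we used $w_e2^{j-1}<1/\rho$, $w_eR(e)\le1/\rho$, $R(e)\le2^j$ and
$K\ge K_0$.
\end{proof}

To use this in a concentration bound, we keep the exact second derivative of
the trace exponential. For positive definite $M$ and symmetric $D$, let
\[
\Hess_M(D)=\int_0^1\Tr\left(M^sDM^{1-s}D\right)ds .
\]
Writing it in an eigenbasis of $M$ shows that $\Hess_M$ is a positive
semidefinite quadratic form in $D$. The following variant of Freedman's
inequality is proved in Appendix~\ref{sec:freedman}.

\begin{lemma}
\label{lem:freedman}
Let $D_1,\dots,D_N$ be symmetric martingale differences of dimension at most $n$,
with $\norm{D_t}\le1/\rho$. Let $B_1,\dots,B_N$ be predictable positive
semidefinite matrices such that
\[
\E\left[\Hess_M(D_t)\mid\text{past}\right]\le\Tr(MB_t)
\quad\text{for all }M\succ0 .
\]
If $\sum_tB_t\preceq\eta I$ almost surely and $0<\epsilon\le2\eta\rho$, then
$\Pr\left[\norm{\sum_tD_t}\ge\epsilon\right]\le2n\exp(-\epsilon^2/(4\eta))$.
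\end{lemma}

Our increments have low rank, so $\Hess_M$ will reduce to the integrals
\[
J_M(p,q)=\int_0^1\left(p^TM^sp\right)\left(q^TM^{1-s}q\right)ds .
\]
The usual bound on $J_M(\beta_e,\beta_f)$ charges the matrices
$\beta_e\beta_e^T$ and $\beta_f\beta_f^T$. Corollary~\ref{cor:window} lets us
charge mostly their parts near their own scales. Define
\[
V_e=\sum_{k=0}^{k_*}\omega_k\,y_{e,k}y_{e,k}^T,
\qquad\omega_k=4^{-k}+\frac8{K_k}.
\]

\begin{lemma}
\label{lem:hessian}
There is an absolute constant $C_1$ such that for all multi-edges $e,f$ and all
$M\succ0$,
\[
J_M(\beta_e,\beta_f)\le\frac{C_1}{\rho}\Tr\left(M(V_e+V_f)\right).
\]
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$ and let $\mu=\min(s,1-s)$. Let $a=a(s)$ be the least $k\le k_*$
with $K_k\mu\ge1$, or $a=k_*$ if there is none. Set
\[
A_e=\sum_{k=a}^{k_*}4^{a-k}\,y_{e,k}^TMy_{e,k},
\]
and split $\beta_e=y_{e,a}+\sum_{k>a}(y_{e,k}-y_{e,k-1})$.

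Let $x$ be $s$ or $1-s$. H\"older's inequality in an eigenbasis of $M$ gives
$\|M^{x/2}p\|\le\norm{p}^{1-x}\|M^{1/2}p\|^x$ for every vector $p$.
The first piece has $\norm{y_{e,a}}\le\rho^{-1/2}$ and
$\|M^{1/2}y_{e,a}\|\le\sqrt{A_e}$. The piece $p$ with index $k=a+l$, $l\ge1$, has
\[
\norm{p}\le\rho^{-1/2}\,2^{-K_k/8},\qquad\|M^{1/2}p\|\le2^{l+1}\sqrt{A_e}.
\]
Such a piece exists only if $a<k_*$, and then $K_k(1-x)\ge K_k\mu\ge2^l$.
Summing over the pieces,
\[
\|M^{x/2}\beta_e\|\le c\,\rho^{-(1-x)/2}A_e^{x/2},
\qquad c=1+\sum_{l\ge1}2^{\,l+1-2^l/8}<\infty .
\]
Applying this to $e$ with $x=s$ and to $f$ with $x=1-s$ gives
\[
\left(\beta_e^TM^s\beta_e\right)\left(\beta_f^TM^{1-s}\beta_f\right)
\le\frac{c^4}{\rho}A_e^sA_f^{1-s}\le\frac{c^4}{\rho}(A_e+A_f).
\]

It remains to integrate over $s$. If $a(s)=k'\ge1$ then $\mu<2/K_{k'}$, so the
set of such $s$ has measure at most $4/K_{k'}$. The coefficient of
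$y_{e,k}^TMy_{e,k}$ in $\int_0^1A_e\,ds$ is therefore at most
\[
4^{-k}+\sum_{k'=1}^k4^{k'-k}\frac4{K_{k'}}
=4^{-k}+\frac4{K_k}\sum_{k'=1}^k2^{k'-k}\le\omega_k .
\]
Hence $\int_0^1A_e\,ds\le\Tr(MV_e)$, and likewise for $f$.
\end{proof}

\section{Expected Inverses of Grounded Laplacians}
\label{sec:inverse}

We now prove Lemma~\ref{lem:scales}. For a nonempty set $T$ of vertices, define
\[
\Gamma_T=\lim_{\lambda\to\infty}\Big(L+\lambda\sum_{s\in T}\chi_s\chi_s^T\Big)^{-1}.
\]
This is the inverse of $L$ restricted to the complement of $T$, padded with
zeros. It vanishes when $T$ contains every vertex. When $T$ is a single vertex,
$\Gamma_T$ and $L^\dagger$ agree as forms on vectors orthogonal to the all-ones
vector.

For $u\notin T$, let $\phi_{T,u}=\Gamma_T\chi_u/\Gamma_T(u,u)$, and set
$\phi_{T,u}=0$ for $u\in T$. When $u\notin T$, this vector is $1$ at $u$, zero on
$T$, and harmonic elsewhere. In all cases, $\phi_{T,u}(s)$ is the probability
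that a random walk on $G$ from $s$ visits $u$ strictly before $T$.
In particular, it lies in $[0,1]$ and decreases as $T$ grows.
Grounding one more vertex is a rank-one update, and the Sherman--Morrison
formula gives, in the limit,
\begin{equation}
\label{eq:sm}
\Gamma_{T\cup\{u\}}=\Gamma_T-\Gamma_T(u,u)\,\phi_{T,u}\phi_{T,u}^T .
\end{equation}
It follows that $b_{uv}^T\Gamma_Tb_{uv}\le R(u,v)$ for every nonempty $T$.

We need one pointwise bound on $\Gamma_T$, and one bound in expectation.

\begin{fact}
\label{fact:max}
For all vertices $u,v,s$,
\[
\left(\chi_s^T\Gamma_Tb_{uv}\right)^2\le R(u,v)^2\left(\phi_{T,u}(s)+\phi_{T,v}(s)\right).
\]
\end{fact}

\begin{proof}
Let $x=\Gamma_Tb_{uv}$. The vector $x-x(u)\phi_{T,u}$ vanishes on $T\cup\{u\}$,
and its image under $L$ is nonpositive at all other vertices. By the maximum
principle, $x\le x(u)\phi_{T,u}$. In the same way, $x\ge x(v)\phi_{T,v}$.
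Now $x(u)=\Gamma_T(u,u)(1-\phi_{T,u}(v))\ge0$, similarly $x(v)\le0$, and
$x(u)-x(v)\le R(u,v)$. Thus
$|x(s)|\le R(u,v)\max(\phi_{T,u}(s),\phi_{T,v}(s))$.
Square this and use $\phi^2\le\phi$.
\end{proof}

\begin{fact}
\label{fact:exchange}
If $z_1,\dots,z_{k+1}$ are exchangeable random vertices, $k\ge1$, then for every
fixed vertex $s$,
\[
\E\left[\phi_{\{z_1,\dots,z_k\},z_{k+1}}(s)\right]\le\frac1{k+1}.
\]
\end{fact}

\begin{proof}
Consider the $k+1$ events that an independent walk from $s$ visits $z_l$ strictly
before all the other $z_{l'}$. They are disjoint and equally likely.
\end{proof}

Let $\pi=(s_1,\dots,s_n)$ be an ordering of the vertices. It has no relation to
the pivot order of the algorithm. For $1\le k<n$, write
\[
T_k=\{s_1,\dots,s_k\},\qquad\gamma_k=\Gamma_{T_k}(s_{k+1},s_{k+1}),
\qquad\phi_k=\phi_{T_k,s_{k+1}} .
\]
Telescoping Equation~\eqref{eq:sm} gives
\begin{equation}
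\label{eq:expand}
\Gamma_{T_1}=\sum_{k=1}^{n-1}\gamma_k\phi_k\phi_k^T .
\end{equation}
We will sort these terms by the size of $\gamma_k$. Both parts of
Lemma~\ref{lem:scales} are then controlled by the quantity
\[
\load_\pi(u)=\sum_{k=1}^{n-1}\left(\phi_{T_k,s_{k+1}}(u)+\phi_{T_k,u}(s_{k+1})\right).
\]

\begin{lemma}
\label{lem:load}
There is a distribution on orderings such that $\E_\pi[\load_\pi(u)]\le3H_n$ for
every vertex $u$.
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to give, for each distribution $\nu$ on
vertices, a random ordering with $\E_\pi\E_{u\sim\nu}[\load_\pi(u)]\le3H_n$.

Draw $z_1,\dots,z_n$ independently from $\nu$, and let $z_{n+1},\dots,z_{2n}$ be
an independent uniformly random permutation of the vertices. Let $\pi$ list the
vertices in order of first appearance, and let $U_k=\{z_1,\dots,z_k\}$.
A repeated vertex contributes zero to both terms below, so
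\[
\load_\pi(u)=\sum_{k=1}^{2n-1}\phi_{U_k,z_{k+1}}(u)
+\sum_{k=1}^{2n-1}\phi_{U_k,u}(z_{k+1}).
\]

In the first sum, a term with $k<n$ has expectation at most $1/(k+1)$ by
Fact~\ref{fact:exchange}. The term with $k=n$ is at most $1$.
For $k=n+l$ with $l\ge1$, replacing $U_k$ by $\{z_{n+1},\dots,z_{n+l}\}$ only
increases the term, so its expectation is at most $1/(l+1)$.
The total is at most $2H_n-1$.

In the second sum, for $k\le n$ the vertices $z_1,\dots,z_k,u$ are exchangeable
and independent of $z_{k+1}$. The term therefore has expectation at most
$1/(k+1)$. For $k>n$, replacing $U_k$ by $U_n$ bounds the expectation by
$1/(n+1)$. The total is at most $H_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Draw $\pi$ as in Lemma~\ref{lem:load}, and define
\[
Q_i=L^{1/2}\;\E_\pi\Bigg[\sum_{k:\ 2^{i-1}<\gamma_k\le2^i}\gamma_k\phi_k\phi_k^T\Bigg]L^{1/2}.
\]
There are finitely many orderings, so finitely many $Q_i$ are nonzero.
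By Equation~\eqref{eq:expand}, they sum to $\E[L^{1/2}\Gamma_{T_1}L^{1/2}]=I$.

For Part 1, the entries of $\phi_k$ lie in $[0,1]$, so
\[
\sum_{k:\ \gamma_k\le2^h}\gamma_k\left(b_{uv}^T\phi_k\right)^2
\le2^h\sum_k\left(\phi_k(u)+\phi_k(v)\right)
\le2^h\left(\load_\pi(u)+\load_\pi(v)\right).
\]
For Part 2, we have $\gamma_kb_{uv}^T\phi_k=\chi_{s_{k+1}}^T\Gamma_{T_k}b_{uv}$,
so Fact~\ref{fact:max} gives
\begin{align*}
\sum_{k:\ \gamma_k>2^h}\gamma_k\left(b_{uv}^T\phi_k\right)^2
&\le2^{-h}R(u,v)^2\sum_k\left(\phi_{T_k,u}(s_{k+1})+\phi_{T_k,v}(s_{k+1})\right)\\
&\le2^{-h}R(u,v)^2\left(\load_\pi(u)+\load_\pi(v)\right).
\end{align*}
Taking expectations over $\pi$ proves both parts.
\end{proof}

\section{Application to Approximate Elimination}
\label{sec:apply}

We now bound the martingale of Section~\ref{sec:overview}, together with a family
of related martingales that keep track of the scales.
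For a parameter $\sigma\ge0$, discount each multi-edge by
$g_e=\exp(-\sigma/w_e)$, and let
\[
\Phi_i^\sigma=\sum_{e\in S_i}g_e\beta_e\beta_e^T .
\]
New weights are harmonic sums, so the multi-edge created from $e$ and $f$ has
discount exactly $g_eg_f$. With $\alpha=w_e/(w_e+w_f)$, its contribution to
$\Phi^\sigma$ is
\[
Y_e=g_eg_f\left(\sqrt{1-\alpha}\,\beta_e-\sqrt\alpha\,\beta_f\right)
\left(\sqrt{1-\alpha}\,\beta_e-\sqrt\alpha\,\beta_f\right)^T .
\]
This formula correctly gives zero when $u_e=u_f$.
Let $D_e=Y_e-\E_f[Y_e]$, and let $X_i^\sigma$ be the sum of the $D_e$ over the
first $i$ steps. Since $0\preceq Y_e\preceq I/\rho$, we have
$\norm{D_e}\le1/\rho$. By Fact~\ref{fact:basic},
\[
X_i^0=L^{\dagger/2}(Z_i-L)L^{\dagger/2}.
\]

The amount by which a multi-edge $e\in F_i$ is disturbed in step $i$ is measured
by
\[
\kappa_e=\sum_{f\in F_i}\frac{w_{ef}}d\ \le\ 1 .
\]
It is small when most of the weight at the pivot lies on much heavier
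multi-edges. We first show that these quantities bound the variance.
This is the only place where we need each multi-edge to draw exactly one partner.

\begin{lemma}
\label{lem:variance}
For every $\sigma\ge0$, $e\in F_i$ and $M\succ0$, we have
$\E_f[\Hess_M(D_e)]\le\Tr(MB_e)$, where
\[
B_e=\frac{66C_1}{\rho}\sum_{f\in F_i}\frac{w_{ef}}d\,(V_e+V_f).
\]
These matrices satisfy
$\sum_{e\in F_i}B_e=\frac{132C_1}{\rho}\sum_{e\in F_i}\kappa_eV_e$.
\end{lemma}

\begin{proof}
The form $\Hess_M$ is positive semidefinite, and $g_e\beta_e\beta_e^T$ does not
depend on $f$. Hence
$\E_f[\Hess_M(D_e)]\le\E_f[\Hess_M(Y_e-g_e\beta_e\beta_e^T)]$. Expanding,
\[
Y_e-g_e\beta_e\beta_e^T
=a_1\beta_e\beta_e^T+a_2(\beta_e\beta_f^T+\beta_f\beta_e^T)+a_3\beta_f\beta_f^T,
\]
where $|a_1|\le\alpha+g_e(1-g_f)$, $|a_2|\le\sqrt\alpha$ and $|a_3|\le\alpha$.
Since $1-g_f\le\sigma/w_f$ and $\sigma\exp(-\sigma/w_e)\le w_e$,
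\[
g_e(1-g_f)\le\min(1,w_e/w_f)\le2\alpha ,
\]
so $|a_1|\le3\alpha$.

For vectors $p,q$, we have $\Hess_M(pp^T)=J_M(p,p)$ and
\[
\Hess_M(pq^T+qp^T)=2J_M(p,q)+2\int_0^1(p^TM^sq)(p^TM^{1-s}q)\,ds\le4J_M(p,q).
\]
The inequality follows from Cauchy--Schwarz for $M^s$ and $M^{1-s}$, the AM--GM
inequality, and the symmetry $J_M(p,q)=J_M(q,p)$. Using $\alpha^2\le\alpha$ and
Lemma~\ref{lem:hessian},
\begin{align*}
\Hess_M\left(Y_e-g_e\beta_e\beta_e^T\right)
&\le3\alpha\left(9J_M(\beta_e,\beta_e)+4J_M(\beta_e,\beta_f)+J_M(\beta_f,\beta_f)\right)\\
&\le\frac{66C_1\alpha}{\rho}\Tr\left(M(V_e+V_f)\right).
\end{align*}
The partner $f$ has probability $w_f/d$, and $\alpha w_f=w_{ef}$.
This gives the first claim. The second follows from $w_{ef}=w_{fe}$.
\end{proof}

Next we bound the total disturbance at one scale, by telescoping the decrease of
$\Phi^\sigma$. Let $\sigma_j=2^{-j}/\rho$, and define
\[
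N_j(i)=\sum_{i'\le i}\ \sum_{e\in F_{i'}:\ j(e)=j}\kappa_e\beta_e\beta_e^T .
\]

\begin{lemma}
\label{lem:budget}
If $\|X_{i-1}^{\sigma_j}\|\le1$, then $N_j(i)\preceq12I$.
\end{lemma}

\begin{proof}
Take $\sigma=\sigma_j$. In any step $i'$,
\[
\Phi^\sigma_{i'}-\Phi^\sigma_{i'-1}=X^\sigma_{i'}-X^\sigma_{i'-1}-\Delta_{i'},
\qquad\Delta_{i'}=\sum_{e\in F_{i'}}\left(g_e\beta_e\beta_e^T-\E_f[Y_e]\right).
\]
Apply Equation~\eqref{eq:clique} with $a_e=g_e$, and drop its last term.
This gives
\[
\Delta_{i'}\succeq\Bigg(\sum_{f\in F_{i'}}\frac{w_f}d(1-g_f)\Bigg)
\sum_{e\in F_{i'}}g_e\beta_e\beta_e^T .
\]
If $e$ has scale $j$, then $w_e/2<\sigma\le w_e$. So $g_e\ge1/3$, and for every
$f$,
\[
1-g_f\ge\frac{\sigma}{\sigma+w_f}\ge\frac12\cdot\frac{w_e}{w_e+w_f}.
\]
The coefficient of $\beta_e\beta_e^T$ above is therefore at least $\kappa_e/6$.
The coefficients for other scales are nonnegative, so
$\Delta_{i'}\succeq\frac16(N_j(i')-N_j(i'-1))$. Summing over $i'<i$,
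\[
\Phi^\sigma_{i-1}+\tfrac16N_j(i-1)\preceq\Phi^\sigma_0+X^\sigma_{i-1}\preceq2I .
\]
Finally, $\kappa_e\le1\le3g_e$ at scale $j$, so step $i$ adds at most
$3\Phi^\sigma_{i-1}$ to $N_j$. Hence
$N_j(i)\preceq N_j(i-1)+3\Phi^\sigma_{i-1}\preceq12I$.
\end{proof}

Only polynomially many scales can occur, whatever the weights are.
Indeed, $w_{ef}$ lies between $\frac12\min(w_e,w_f)$ and $\min(w_e,w_f)$.
By induction, every multi-edge has weight in $[2^{-n}w,w]$ for one of the initial
weights $w$ in $S_0$. So all scales lie in a fixed set $\mathcal{J}$ of size at
most $m(n+1)$. The windows now let us add up the scales.

\begin{lemma}
\label{lem:total}
There is an absolute constant $C_2$ such that, if $\|X_{i-1}^{\sigma_j}\|\le1$
for all $j\in\mathcal{J}$, then
\[
\sum_{i'\le i}\sum_{e\in F_{i'}}\kappa_eV_e\preceq(C_2\log\log n)\,I .
\]
\end{lemma}

\begin{proof}
Let $\Sigma_k=\sum_{i'\le i}\sum_{e\in F_{i'}}\kappa_ey_{e,k}y_{e,k}^T$, so that
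the left side is $\sum_k\omega_k\Sigma_k$.
For $k<k_*$, each $Q_h$ lies in $2K_k+1$ of the windows $P_{j,k}$.
Lemma~\ref{lem:budget} and $P_{j,k}^2\preceq P_{j,k}$ give
\[
\Sigma_k=\sum_{j\in\mathcal{J}}P_{j,k}N_j(i)P_{j,k}
\preceq12\sum_{j\in\mathcal{J}}P_{j,k}\preceq36K_kI .
\]
For $k=k_*$, write $y_{e,k_*}=y_{e,k_*-1}+(y_{e,k_*}-y_{e,k_*-1})$.
There are at most $n\rho m$ terms in $\Sigma_{k_*}$, so
Corollary~\ref{cor:window} and the choice of $k_*$ give
\[
\Sigma_{k_*}\preceq2\Sigma_{k_*-1}+2nm\,2^{-K_{k_*}/4}I\preceq38K_{k_*}I .
\]
It remains to note that
$\sum_k\omega_kK_k\le2K_0+8(k_*+1)=O(\log\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the martingales $X^\sigma$ for
$\sigma\in\{0\}\cup\{\sigma_j:j\in\mathcal{J}\}$.
Stop all of them at the end of the first step after which one has norm greater
than $\epsilon$. Reveal the pivot at the start of each step, and then reveal the
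samples one at a time. Pad each sequence with zeros to length $n\rho m$.
The increments are then martingale differences for any pivot rule, and the
matrices $B_e$ of Lemma~\ref{lem:variance} are predictable.

Let $i$ be the last step included. All the martingales have norm at most
$\epsilon<1$ after step $i-1$. By Lemmas~\ref{lem:variance} and~\ref{lem:total},
the matrices $B_e$ up to step $i$ sum to at most $\eta I$, where
\[
\eta=\frac{C_3\log\log n}{\rho}
\]
for an absolute constant $C_3\ge1$. Since $\epsilon\le2\eta\rho$,
Lemma~\ref{lem:freedman} applies to each stopped martingale.
The probability that any of them ends with norm greater than $\epsilon$ is at
most
\[
2n\left(1+m(n+1)\right)\exp\left(-\frac{\epsilon^2\rho}{4C_3\log\log n}\right),
\]
which is at most $\delta$ when $C$ is large enough.
Outside this event, $\|X_i^0\|\le\epsilon$ for every $i$, that is,
\begin{equation}
\label{eq:all}
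(1-\epsilon)L\preceq Z_i\preceq(1+\epsilon)L\qquad\text{for all }i .
\end{equation}
The case $i=n-1$ is the required approximation.

Step $i$ takes $O(1+|F_i|)$ time with the alias method, and $c_i$ has at most
$1+|F_i|$ nonzeros. When $k$ vertices remain, some vertex has at most $2\rho m/k$
multi-edges. Under the minimum degree rule, $\sum_i|F_i|$ is therefore
$O(\rho m\log n)$. Degrees change by one at a time, so a bucket queue finds the
pivots within the same bound.
\end{proof}

As the order is arbitrary, we may also stop at any set of terminals.

\begin{corollary}
Let $T$ be a nonempty set of vertices, and let $\rho$ be as in
Theorem~\ref{thm:main}. Eliminate the vertices outside $T$ in any order.
With probability at least $1-\delta$, the Laplacian of the remaining multigraph
lies between $1-\epsilon$ and $1+\epsilon$ times the Schur complement of $L$
onto $T$.
\end{corollary}

\begin{proof}
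Let $i=n-|T|$, and minimize the quadratic forms in Equation~\eqref{eq:all} over
the coordinates outside $T$. For $L$, this gives the Schur complement.
For $Z_i$, it gives $L_{S_i}$, because the eliminated coordinates of $x$ can be
set, in reverse order, to make every $c_{i'}^Tx$ zero.
\end{proof}

\appendix

\section{A Freedman Bound from the Exact Hessian}
\label{sec:freedman}

We prove Lemma~\ref{lem:freedman} by the supermartingale method
of~\cite{Tro11}, with a second-order expansion in place of Lieb's theorem.
The expansion comes from Stahl's theorem. A related bound on third derivatives
appears in~\cite{LC19}.

\begin{theorem}[Stahl~\cite{Sta13}]
\label{thm:stahl}
For symmetric matrices $A$ and $D$, there is a finite nonnegative measure $\xi$
on $[\lambda_{\min}(D),\lambda_{\max}(D)]$ such that
$\Tr\exp(A+tD)=\int\exp(t\lambda)\,d\xi(\lambda)$ for all real $t$.
\end{theorem}

The theorem is usually stated for semidefinite $D$. Adding a multiple of the
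identity to $D$ gives the form above. Differentiating at $t=0$, with $M=\exp(A)$,
shows that
\[
\int d\xi=\Tr M,\qquad\int\lambda\,d\xi=\Tr(MD),\qquad\int\lambda^2\,d\xi=\Hess_M(D).
\]
Since $\exp(\lambda)\le1+\lambda+\lambda^2$ on $[-1,1]$, we obtain
\begin{equation}
\label{eq:taylor}
\Tr\exp(A+D)\le\Tr M+\Tr(MD)+\Hess_M(D)\qquad\text{whenever }\norm{D}\le1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:freedman}]
Let $\theta=\epsilon/(2\eta)$, so that $\norm{\theta D_t}\le1$. Define
\[
W_t=\sum_{t'\le t}\left(\theta D_{t'}-\theta^2B_{t'}\right).
\]
The matrices $A=W_{t-1}-\theta^2B_t$ and $M=\exp(A)$ are determined by the past.
Equation~\eqref{eq:taylor} and the hypothesis give
\[
\E\left[\Tr\exp(W_t)\mid\text{past}\right]
\le\Tr M+\theta^2\Tr(MB_t)
\le\Tr\exp(A+\theta^2B_t)=\Tr\exp(W_{t-1}),
\]
where the second inequality is the convexity of the trace exponential.
Thus $\E[\Tr\exp(W_N)]\le n$.

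If $\lambda_{\max}(\sum_tD_t)\ge\epsilon$, then
$\lambda_{\max}(W_N)\ge\theta\epsilon-\theta^2\eta=\epsilon^2/(4\eta)$.
By Markov's inequality, this has probability at most
$n\exp(-\epsilon^2/(4\eta))$. The same argument applies to $-D_t$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

Both bounds come from disconnecting the multigraph. Later steps never join two
components, so if $S$ becomes disconnected then some pivot is isolated.
Its column $c_i$ is zero, and $Z$ has rank at most $n-2$.
In this case $Z$ does not approximate $L$ within any factor.

We first show that logarithmically many copies are needed.

\begin{lemma}
For infinitely many $n$, there is an unweighted graph on $n$ vertices with the
following property. If $\rho\le\frac14\log_2n$, then \textsc{Eliminate}, with
either minimum degree or uniformly random pivots, returns a matrix of rank at
most $n-2$ with probability $1-\exp(-\Omega(\sqrt n))$.
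\end{lemma}

\begin{proof}
Place $k+1$ copies of the complete graph on four vertices in a row.
Join consecutive copies by paths of length two, with all $k$ paths vertex
disjoint. Then $n=5k+4$. Call the middle vertices of the paths \emph{connectors}.

Suppose a connector is eliminated before both of its neighbors.
Each of its $2\rho$ multi-edges then draws a parallel partner with probability
$1/2$. So with probability $4^{-\rho}\ge n^{-1/2}$, no multi-edge is created and
$S$ is disconnected.

The minimum degree rule eliminates all connectors first, since until then every
other vertex has at least $3\rho$ multi-edges. In a uniformly random order, each
connector precedes both of its neighbors with probability $1/3$, independently of
the other connectors. In both cases, $S$ stays connected with probability at most
$(1-n^{-1/2}/3)^k$.
\end{proof}

The sampler of~\cite{KS16} draws $|F_i|$ independent pairs $(e,f)$, with $e$
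uniform in $F_i$ and $f$ chosen by weight. It creates the same multi-edge from
each pair as Figure~\ref{fig:elim} does. Theorem~\ref{thm:main} fails for this
sampler.

\begin{lemma}
Consider the path $v_0,v_1,\dots,v_{n-1}$, in which the edge $v_0v_1$ has weight
$1$ and all other edges have weight $n^5$. Eliminate $v_1,v_2,\dots$ in order,
using the sampler of~\cite{KS16}. If $1\le\rho\le\sqrt n/20$, then the output has
rank at most $n-2$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $t\le n-2$, when $v_t$ is eliminated it has $\rho$ heavy multi-edges to
$v_{t+1}$, and some number $r$ of light multi-edges to $v_0$.
There are at most $n\rho$ light multi-edges, each of weight at most $1/\rho$.
So a draw by weight is light with probability at most $n^{-4}$.
There are at most $n^3$ such draws, and with probability at least $1-1/n$ all of
them are heavy.

Up to this error, the number of light multi-edges is the Markov chain that starts
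at $\rho$ and moves from $r$ to a binomial variable with parameters $r+\rho$ and
$r/(r+\rho)$. This chain is a martingale, and its steps have conditional variance
$r\rho/(r+\rho)\ge1/2$ while $r\ge1$.

Let $\tau$ be the first time at which $r=0$ or $r\ge10\rho$. The stopped chain
never exceeds $11\rho$. By optional stopping, $\Pr[r_\tau>0]\le1/10$ and
\[
\tfrac12\E[\tau]\le\E[r_\tau^2]\le11\rho\,\E[r_\tau]=11\rho^2 .
\]
By Markov's inequality, the chain reaches zero within $220\rho^2\le n-2$ steps
with probability at least $4/5$. When it does, $v_0$ is isolated.
As $n\ge400$, we have $4/5-1/n\ge1/2$.
\end{proof}

\end{document}
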